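\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Tight Bounds on the Price of Anarchy\\ in Large Simultaneous Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selling each of $m$ goods in its own uniform price auction is known to be nearly efficient, even with complementarities, when supply is large and each bidder is absent with some probability $\delta$. We determine how large the supply must be. Suppose there are at least $k$ units of every good and no bidder wants more than $r$ units of any good. For all $m\ge2$, $k,r\ge1$ and $0<\delta\le1/2$, the worst-case fraction of welfare lost at a Bayes-Nash equilibrium is
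\[
\Theta\left(\min\left\{1,\ r\sqrt{\frac{\log m}{\delta k}}\right\}\right).
\]
The upper bound places no restriction on the range of the values, the size of the bids or the number of bidders. The previous bound was linear in $m$ and quartic in $r$, and it grew with the range of the values and bids.
\end{abstract}

\section{Introduction}

A seller with many goods usually sells them separately. This keeps bidding simple, but it creates two problems for the buyers. A buyer who wants several units of a good raises his own price by asking for them. A buyer who needs several goods together may win only some of them. In a small market either problem can destroy much of the welfare.

Both problems fade in a large and slightly unpredictable market. Feldman, Immorlica, Lucier, Roughgarden and Syrgkanis~\cite{FILRS}, extending work of Swinkels~\cite{Swinkels}, proved that if each bidder is absent with probability $\delta$, then all equilibria of simultaneous uniform price auctions approach full efficiency as the supply grows.

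How large is large enough? The analysis in~\cite{FILRS} assumes that bids are below $B$ and that every nonempty bundle has value in $[\rho,H]$, with $\rho>0$. To guarantee a $1-\epsilon$ fraction of the optimal welfare, it asks for a supply of order
\[
\frac{m^2r^8(B+H)^2}{\epsilon^2\delta(1-\delta)}
\]
per good, times a factor depending on $\rho$. Here $m$ is the number of goods and $r$ bounds a bidder's demand for each good. This says little about a market with thousands of goods, or one where values differ by orders of magnitude. We show that the right answer is $\Theta(r^2\log m/(\epsilon^2\delta))$.

\subsection{Summary of Results}

The \emph{loss} of an equilibrium is the fraction of the expected optimal welfare that it fails to achieve. Throughout, every good has at least $k$ units.

\medskip\noindent\textbf{Upper Bound.}
For independent monotone valuations, every Bayes-Nash equilibrium has loss at most $70r\sqrt{\ln(em)/(\delta k)}$ (Theorem~\ref{thm:upper}). Values and bids may be unbounded, and overbidding is allowed. The number of goods can be replaced by a \emph{degree of complementarity} $d\le m$. In particular, for fractionally subadditive valuations the loss is at most $70r/\sqrt{\delta k}$ however many goods there are. We also show that the auctions are $(1,1)$-smooth in the large, in the sense of~\cite{FILRS}, whenever $r^2\log(erm)/(\delta k)\to0$ (Theorem~\ref{thm:smooth}).

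\medskip\noindent\textbf{Lower Bound.}
For every $m\ge2$, every $k$ and $r$, and every $\delta$ bounded away from $1$, we construct an exact equilibrium with loss $\Omega(\min\{1,r\sqrt{\log m/(\delta k)}\})$ (Theorem~\ref{thm:lower}). Valuations in the construction are common knowledge.

\medskip\noindent\textbf{Discussion of Results.}
In this range of parameters, the worst-case price of anarchy tends to $1$ if and only if $\delta k/(r^2\log m)\to\infty$. The number of goods can thus be almost exponential in the supply. On the other hand, it is not enough that each bidder wants a vanishing fraction of the supply: his demand must be small compared with $\sqrt{\delta k}$.

We do not optimize constants, and the one in the lower bound is very small. Our upper bound also holds for a single good and for $\delta\to1$, but we do not prove it tight there.

\subsection{Our Techniques}

The following version of the familiar bullying equilibrium (see, e.g., \cite{BLNP}) shows why $\delta k$ must be large.

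\begin{example}[Inefficiency with too little noise]\label{ex:bully}
There are $k$ units of one good and $k+1$ unit-demand bidders. The first $k$ have value $1$ and bid $2H$, where $H>1$. The last has value $H$ and bids $1$. Everyone wins whenever the price he faces is below his value and loses whenever it is above, so this is an equilibrium. The last bidder is shut out when all the others are present. As $H\to\infty$, the loss tends to $(1-\delta)^k$.
\end{example}

The proof in~\cite{FILRS} bounds a bidder's effect on each price by a small additive error, and adds these errors over goods. This is where $m$, $B$, $H$ and $\rho$ enter. We prove a \emph{relative} bound. If $r$ extra bids could push a price above a given level with probability $g$, then the price is above that level anyway with probability at least $g\,(1-O(r\sqrt{\ln(e/g)/(\delta k)}))$. A deviating bidder's payments can therefore be charged to the revenue. The estimate degrades for very rare price spikes, but the bidder can cap his bids and concede those. If he needs $m$ goods, the spikes that matter have probability about $1/m$, which gives the factor $\sqrt{\log m}$.

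For the lower bound we build a market where the prices of many goods consist entirely of rare spikes. A bidder who wants $r$ units would trigger spikes noticeably more often than the current winners do, so he stays away even though he values the units more. The main difficulty is to make this an exact equilibrium. Every bidder is alone in the market with positive probability, so even a hopeless bidder normally prefers small bids to no bids.

\subsection{Related Work}

The model and the limit theorem are those of~\cite{FILRS}, which is the closest work to ours. Its theorem assumes $k=\Omega(n)$ for $n$ bidders, and a footnote there announces that $k\to\infty$ suffices. We know of no later improvement of its bound, and of no earlier lower bound on the rate in this model. Using random absences to limit a bidder's price impact is an idea of Swinkels~\cite{Swinkels}, who treated one good.

Cole and Tao~\cite{CT} study Walrasian auctions with gross substitutes and uncertain supply. With binomial supply, constantly many goods, bounded expected values and welfare linear in $n$, they obtain loss $O(\log n/\sqrt n)$. Hartline, Shah and vonAllmen~\cite{HSV} study first-price auctions for a large supply of one good with unit-demand bidders. Without noise, the uniform price auction has constant-factor guarantees under no-overbidding assumptions~\cite{KMST,KST}. The threshold $\log m/\epsilon^2$ is familiar from randomized rounding~\cite{RT}, where there are no incentives.

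Our upper bound follows the smoothness pattern of Roughgarden~\cite{Roughgarden} and of Syrgkanis and Tardos~\cite{ST}. As in Feldman, Fu, Gravin and Lucier~\cite{FFGL}, the deviation depends on the distribution of the opposing bids. Our degree of complementarity relaxes the MPH hierarchy of Feige et al.~\cite{MPH}. The price impact bound combines an identity of Margulis--Russo type with the standard argument behind the level-one inequality for Boolean functions (cf.~\cite{Talagrand}).

\section{Preliminaries: Auctions, Valuations and Welfare Loss}

There are $n$ bidders and $m$ goods, and good $j$ has $k_j\ge k$ units. A valuation is a monotone function $v:\mathbb N^m\to\mathbb R_+$ with $v(0)=0$ that is unchanged when each coordinate is truncated at $r$. The valuations $v_i$ are independent, and $\E[v_i(r,\dots,r)]<\infty$. Bidder $i$ is present ($z_i=1$) with probability $1-\delta$ and absent ($z_i=0$) with probability $\delta\in(0,1)$, independently of everything else. He bids without seeing who else is present.

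Each present bidder submits $r$ nonincreasing, nonnegative bids for each good. The $k_j$ highest bids for good $j$ win, with ties resolved by a uniformly random order of the bidders. Every unit costs $p_j$, the $(k_j+1)$-th highest bid. Missing bids count as $0$. Utility is value minus payment.

We use two facts about these rules. Fix a bidder and a good with $K$ units. Let $\theta_t$ be the $t$-th highest competing bid, and let $1\le x\le K$.
\begin{enumerate}
\item[(A1)] If he wins at least $x$ units, the price is at least $\theta_{K-x+1}$ and at most his $x$-th bid.
\item[(A2)] If his $x$-th bid exceeds $\theta_{K-x+1}$, he wins at least $x$ units. If moreover his later bids are zero, he pays $x\theta_{K-x+1}$.
\end{enumerate}

In a Bayes-Nash equilibrium (BNE), the possibly random bids of each bidder maximize his expected utility given his valuation. We write $SW$ for the expected welfare and $\rev=\sum_jk_j\E[p_j]$ for the expected revenue. We write $\opt$ for the expected welfare of the best allocation to the bidders who are present. Bidding zero guarantees nonnegative utility, so at a BNE
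\begin{equation}\label{eq:ir}
\rev\le SW\le\opt<\infty.
\end{equation}
The loss is $1-SW/\opt$. A worst-case loss of $\epsilon$ means a price of anarchy of $1/(1-\epsilon)$.

\begin{defn}[Degree of complementarity]
Let $d\ge1$. A valuation $v$ has degree at most $d$ if for every bundle $x$ there are $\alpha_1,\dots,\alpha_m\ge0$ with $\sum_j\alpha_j\le d\,v(x)$ such that
\[
v(y)\ge v(x)-\sum_{j:\,y_j<x_j}\alpha_j\qquad\text{for every bundle }y.
\]
\end{defn}

Every valuation has degree at most $m$: take $\alpha_j=v(x)$. A maximum of nonnegative additive functions (a fractionally subadditive valuation) has degree at most $1$: let $\alpha_j$ be the contribution of good $j$ to the function attaining the maximum at $x$. Likewise an MPH-$d$ valuation has degree at most $d$: in the hypergraph attaining the maximum at $x$, let $\alpha_j$ be the total weight of the hyperedges inside $x$ that use good $j$.

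\section{Price Impact in the Large}\label{sec:impact}

Assume $r\le k$, and fix any distribution of bid profiles that is independent of the absences. Let $\pi_j$ be the $(k_j-r+1)$-th highest bid for good $j$ among the present bidders. This is the unit price that a newcomer would pay for $r$ units. Put
\[
G_j(t)=\Pr[\pi_j>t],\qquad P_j(t)=\Pr[p_j>t],\qquad
\kappa=\frac{10r}{\sqrt{\delta k}},\qquad \psi(g)=g\sqrt{2\ln(e/g)}.
\]
With $\psi(0)=0$, the function $\psi$ is increasing and concave on $[0,1]$.

\begin{lemma}[Relative price impact]\label{lem:impact}
For every good $j$ and every $t\ge0$,
\[
G_j(t)-P_j(t)\le\kappa\,\psi(G_j(t)).
\]
\end{lemma}

\subsection{Main Technique: Capped Deviations}

Lemma~\ref{lem:impact} does not imply that $\E[\pi_j]$ is close to $\E[p_j]$. In Example~\ref{ex:bully} the first grows with $H$ while the second is at most $1$. We therefore let a deviating bidder cap his bids at a level $t^*$. If he has value $\tau$ at stake per unit, his expected payment and expected forgone value per unit add up to at most $\int_0^{t^*}G_j+\tau G_j(t^*)$. A suitable cap makes this hardly more than the expected price.

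\begin{lemma}[Choice of cap]\label{lem:cap}
Let $d\ge1$ and $L=\sqrt{2\ln(ed)}$. Suppose that $\kappa\sqrt{\ln(ed)}\le1/7$ and $\E[p_j]<\infty$. For every $\tau\ge0$ there is a finite $t^*\ge0$ with
\[
\int_0^{t^*}G_j(t)\,dt+\tau G_j(t^*)\le(1+2\kappa L)\,\E[p_j]+\frac{4\kappa\tau}{d}.
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:omitted}.

\section{Simultaneous Uniform Price Auctions}

\begin{theorem}[Efficiency with Logarithmic Supply]\label{thm:upper}
If all valuations have degree at most $d$, then every BNE satisfies
\[
SW\ge\left(1-70\,r\sqrt{\frac{\ln(ed)}{\delta k}}\right)\opt.
\]
In particular, this holds with $d=m$ for arbitrary valuations.
\end{theorem}

\begin{proof}
We may assume $\kappa\sqrt{\ln(ed)}\le1/7$, since otherwise the bound is trivial. This implies $r\le k$. Let $U_i(v_i)$ be the equilibrium utility of bidder $i$, given that he is present and has valuation $v_i$. Fix a bundle $x\in\{0,\dots,r\}^m$, with its weights $\alpha_j$.

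Consider the following deviation, for $\eta>0$. For each good with $x_j>0$, take the cap $t_j^*$ from Lemma~\ref{lem:cap} with $\tau=\alpha_j/x_j$, and place $x_j$ bids of $t_j^*+\eta$. All other bids are zero.

Let $\pi_j'$ be the $(k_j-r+1)$-th highest competing bid for good $j$. It is independent of $(v_i,z_i)$ and is at most $\pi_j$, so $\Pr[\pi'_j>t\mid v_i,z_i]\le G_j(t)$. By (A1) and (A2), the bidder wins at least $x_j$ units when $\pi_j'\le t_j^*$, and he always pays at most $x_j(\min\{\pi_j',t_j^*\}+\eta)$ for good $j$. The deviation is not profitable, so letting $\eta\to0$ gives
\begin{align*}
U_i(v_i)&\ge v_i(x)-\sum_{j:\,x_j>0}\left(\alpha_jG_j(t_j^*)+x_j\int_0^{t_j^*}G_j(t)\,dt\right)\\
&\ge(1-4\kappa)\,v_i(x)-(1+2\kappa L)\sum_jx_j\E[p_j].
\end{align*}
This holds for every $x$. For each realization of valuations and absences, apply it to the optimal bundle of each present bidder. Summing over these bidders and taking expectations,
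\[
SW-\rev\ge(1-4\kappa)\,\opt-(1+2\kappa L)\,\rev.
\]
By~\eqref{eq:ir}, the loss is at most $4\kappa+2\kappa L\le7\kappa\sqrt{\ln(ed)}$.
\end{proof}

The same proof covers coarse correlated equilibria when valuations are fixed. If $\ln(erm)$ replaces $\ln(ed)$, the deviation need not depend on the opposing bids at all. This strengthens the smoothness statement of~\cite{FILRS} as well. Below, $u_i$, $\opt(v)$ and $\rev(b)$ denote utility, optimal welfare and revenue, in expectation over absences and any randomization.

\begin{theorem}[Smoothness]\label{thm:smooth}
For every valuation profile $v$ there are randomized bids $b_1^*,\dots,b_n^*$ such that, for every bid profile $b$,
\[
\sum_iu_i(b_i^*,b_{-i};v_i)\ge\left(1-30\,r\sqrt{\frac{\ln(erm)}{\delta k}}\right)\opt(v)-\rev(b).
\]
\end{theorem}

The proof is in Appendix~\ref{app:omitted}.

\section{A Matching Lower Bound}

\begin{theorem}[Tightness]\label{thm:lower}
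For every $\bar\delta<1$ there is $c>0$ with the following property. For all $m\ge2$, $k,r\ge1$ and $0<\delta\le\bar\delta$, there is a market with $m$ goods, at least $k$ units of each, and deterministic valuations, that has a mixed Nash equilibrium with loss at least
\[
c\cdot\min\left\{1,\ r\sqrt{\frac{\ln(em)}{\delta k}}\right\}.
\]
\end{theorem}

Taking $m=d$ shows that Theorem~\ref{thm:upper} is tight for every integer degree $d\ge2$. The markets we construct give value zero to some nonempty bundles and have many more bidders than units. Theorem~\ref{thm:upper} allows both, although the narrower setting of~\cite{FILRS} does not.

\medskip\noindent\textbf{Sketch of proof of Theorem~\ref{thm:lower}.}
The complete proof is in Appendix~\ref{app:lower}. Arrange $q^3$ goods in a cube, with $q\approx m^{1/3}$, and add one special good.

\medskip\noindent\textbf{Price spikes.}
Each \emph{incumbent} wants one unit of every good in a row or a column. Expected demand for a good falls short of supply by $\Theta(\sqrt{\log m})$ standard deviations. A good is therefore usually free, but a row contains an overdemanded good with constant probability. We give an explicit mixed equilibrium among the incumbents. Each \emph{large bidder} wants $r$ units of every good in a vertical line. His expected unit price would exceed the market's by a factor of $1+\Omega(r\sqrt{\log m/(\delta k)})$.

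\medskip\noindent\textbf{The special good.}
A crowd of price setters holds the price of the special good nearly constant. For an incumbent this good is a complement, and paying for it removes his surplus. For a large bidder it is a substitute that he wins with certainty, so he has no reason to place even small bids in the cube. Giving the cube to the large bidders then raises welfare by a constant multiple of their price impact.

\appendix

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:impact}]
We begin with a general estimate. Let $Y=\sum_ic_i(1-z_i)$ with constants $c_i\ge0$, and put $s^2=\delta\sum_ic_i^2$. If $\phi$ is a random variable in $[0,1]$ with $\E[\phi]\le g\le1$, then
\begin{equation}\label{eq:level}
\E[(\E Y-Y)\phi]\le s\,\psi(g).
\end{equation}
Indeed, $e^{-y}\le1-y+y^2/2$ for $y\ge0$, so independence gives $\E[e^{\lambda(\E Y-Y)}]\le e^{\lambda^2s^2/2}$ for $\lambda>0$. We may assume $\E[\phi]>0$. Jensen's inequality under the density $\phi/\E[\phi]$ yields
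\[
\frac{\E[(\E Y-Y)\phi]}{\E[\phi]}\le\frac{\lambda s^2}{2}+\frac{\ln(1/\E[\phi])}{\lambda}.
\]
The infimum over $\lambda$ is $s\sqrt{2\ln(1/\E[\phi])}$, and \eqref{eq:level} follows because $\psi$ is increasing.

Since $\psi$ is concave, it suffices to prove the lemma for a fixed bid profile. Write $K=k_j$. Let $a_i\le r$ be the number of bids of bidder $i$ for good $j$ that exceed $t$, and let $N=\sum_ia_iz_i$. Then $g:=G_j(t)=\Pr[N>K-r]$, and $G_j(t)-P_j(t)$ is the probability of
\[
I=\{K-r<N\le K\}.
\]
We may assume $g>0$. We may also assume $K\ge2r$, since otherwise $\kappa\ge1$ and $\Pr[I]\le g\le\psi(g)$. Then $\sum_ia_i>K-r\ge k/2$, so
\[
V:=\delta\sum_ia_i^2\ge\delta k/2.
\]

Suppose first that $\delta\le1/2$. Let $f(y)=\min\{1,(y-K+r)^+/(2r)\}$ and $Q=\sum_ia_i^2(1-z_i)$. Then $\E[f(N)]\le g$ and $\E[Q]=V$. Conditioning on all variables other than $z_i$ shows that
\[
\E[(z_i-\E z_i)f(N)]=(1-\delta)\,\E\big[(1-z_i)\big(f(N+a_i)-f(N)\big)\big].
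\]
The increment $f(N+a_i)-f(N)$ is nonnegative, and on $I$ it equals $a_i/(2r)$. Multiplying by $a_i$ and summing,
\[
\E[(N-\E N)f(N)]\ge\frac{1}{4r}\,\E[Q\one_I].
\]
By \eqref{eq:level} with $c_i=a_i$, the left side is at most $\sqrt V\psi(g)$. By \eqref{eq:level} with $c_i=a_i^2$, we have $\E[(V-Q)\one_I]\le r\sqrt V\psi(g)$. Together these give $V\Pr[I]\le5r\sqrt V\psi(g)$, and so
\begin{equation}\label{eq:half}
\Pr[I]\le\frac{5\sqrt2\,r}{\sqrt{\delta k}}\,\psi(g).
\end{equation}

If $\delta>1/2$, write $z_i=z_i'z_i''$ for independent Bernoulli variables with means $2(1-\delta)$ and $1/2$. Condition on $z'$, and apply \eqref{eq:half} with weights $a_iz_i'$ and absence probability $1/2$. Averaging by concavity gives $\Pr[I]\le(10r/\sqrt k)\psi(g)\le\kappa\psi(g)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
We drop the index $j$. If $\tau=0$, take $t^*=0$. Otherwise let
\[
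y(t)=\frac\kappa d+\frac1\tau\int_t^\infty P(u)\,du,\qquad t^*=\inf\{t\ge0:G(t)\le y(t)\}.
\]
Since $G$ is right-continuous and tends to zero, $t^*$ is finite and $G(t^*)\le y(t^*)$. Hence
\begin{equation}\label{eq:stop}
\int_0^{t^*}P(t)\,dt+\tau G(t^*)\le\E[p]+\frac{\kappa\tau}{d}.
\end{equation}

For $t<t^*$ we have $1\ge G(t)>y(t)\ge\kappa/d$, so Lemma~\ref{lem:impact} gives $G-P\le\kappa G\sqrt{2\ln(e/y)}$. The hypothesis implies $2\kappa^2\ln(ed/\kappa)\le(2+2\ln7)/49<1/4$. Thus $G\le2P$ on $[0,t^*)$, and there
\[
G-P\le2\kappa P\sqrt{2\ln(e/y)}\le2\kappa P\left(L+\sqrt{2\ln^+\frac{1}{d\cdot y}}\right).
\]
Now $y'=-P/\tau$ almost everywhere, and $\int_0^1\sqrt{2\ln(1/u)}\,du=\sqrt{\pi/2}<3/2$. Substituting $u=d\cdot y(t)$ in the second term gives
\[
\int_0^{t^*}(G-P)\,dt\le2\kappa L\,\E[p]+\frac{3\kappa\tau}{d}.
\]
Adding \eqref{eq:stop} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
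Let $\epsilon=\kappa\sqrt{2\ln(erm)}$. If $\epsilon\ge1$, zero bids suffice, so assume $\epsilon<1$. Treating $g\ge1/(rm)$ and $g<1/(rm)$ separately shows that $\kappa\psi(g)\le\epsilon(g+1/(rm))$. Integrating Lemma~\ref{lem:impact} over $[0,a]$ therefore gives
\begin{equation}\label{eq:trunc}
(1-\epsilon)\,\E[\min\{\pi_j,a\}]\le\E[p_j]+\frac{\epsilon a}{rm}\qquad\text{for all }a\ge0.
\end{equation}

We use the deviation of~\cite{FILRS}. To target a bundle $x\in\{0,\dots,r\}^m$, bidder $i$ places $x_j$ bids of $a=v_i(x)$ on each good $j$. He pays at most $x_j\min\{\pi_j,a\}$ for good $j$. If he wins fewer than $x_j$ units of some good $j$, then $\pi_j\ge a$ and he pays at most $(x_j-1)a$ for it. In either case his utility when present is at least $a-\sum_jx_j\min\{\pi_j,a\}$.

Let him do this with probability $1-\epsilon$ and bid zero otherwise. By \eqref{eq:trunc} and $\sum_jx_j\le rm$, his expected utility when present is at least
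\[
(1-2\epsilon)\,v_i(x)-\sum_jx_j\E[p_j].
\]
Draw $x$, independently of the actual absences, from the distribution of his optimal bundle given that he is present. Multiplying by $1-\delta$ and summing over $i$ gives at least $(1-2\epsilon)\opt(v)-\rev(b)$. Finally, $20\sqrt2<30$.
\end{proof}

\section{A Matching Lower Bound}\label{app:lower}

For integers $q,w\ge1$ define
\[
\zeta(q)=\sqrt{1+\frac{\ln q}{324}},\qquad \xi(q,w)=\frac{w\,\zeta(q)}{\sqrt{\delta k}}.
\]

\begin{proposition}\label{prop:cube}
There is an absolute constant $c_1>0$ such that, if $w\le r$ and $\xi=\xi(q,w)\le1/24$, then some market with $q^3+1$ goods, at least $k$ units of each, and deterministic valuations has a mixed Nash equilibrium with loss at least $c_1(1-\delta)\xi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Goods that nobody values can be added freely, so it suffices to use at most $m$ goods. If $\delta k<576$, Example~\ref{ex:bully} gives loss arbitrarily close to $(1-\delta)^k\ge e^{-576/(1-\bar\delta)}$.

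Otherwise $\xi(1,1)\le1/24$. Let $q_0=\lfloor(m-1)^{1/3}\rfloor\ge1$. Then $m\le8q_0^3$, so $\zeta(q_0)\ge\sqrt{\ln(em)}/32$. If $\xi(q_0,r)\le1/24$, apply Proposition~\ref{prop:cube} to $(q_0,r)$. If not, move from $(1,1)$ to $(q_0,r)$, increasing one coordinate by one at each step. A step at most doubles $\xi$, so some pair on the way has $1/48<\xi\le1/24$. For that pair the loss is at least $c_1(1-\bar\delta)/48$.
\end{proof}

The rest of this appendix proves Proposition~\ref{prop:cube}.

\paragraph{Basic Notation.} Put
\[
D=\delta k,\qquad\Delta=\zeta(q)\sqrt D,\qquad
\ell=\left\lfloor\frac{k-w-\Delta}{2(1-\delta)}\right\rfloor.
\]
Then $\xi=w\Delta/D$, and $\xi\le1/24$ implies $24w\le\Delta\le D/24$. Also
\begin{equation}\label{eq:ell}
k-w-\Delta-2\le2\ell(1-\delta)\le k-w-\Delta.
\end{equation}
The left side is at least $k-D/12$. Hence $2\ell>k$ and $k/4\le\ell(1-\delta)\le k/2$.

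The \emph{grid goods} are the points of $[q]^3$, with $k$ units each. Axis-parallel lines in the three directions are called \emph{rows}, \emph{columns} and \emph{pillars}. There are $q^2$ of each kind, and we distinguish the kinds even when $q=1$.

\subsection{Bidding on the Grid}

Every row and every column has $\ell$ \emph{incumbents} of its own, so each grid good has $2\ell$. Give each incumbent an independent uniform \emph{label} in $[0,1]$. He is present if his label $\lambda$ is at most $1-\delta$, and he then bids $\beta(\lambda)$ for one unit of every good on his line. This describes a mixed strategy, with $\beta$ defined next. Nobody else places a positive bid on the grid.

Fix an incumbent and number the goods on his line $1,\dots,q$. His competitors for good $j$ are the $\ell-1$ \emph{mates} on his own line and the $\ell$ incumbents of the row or column that crosses it at $j$. The $q$ crossing groups are disjoint. Let $T_j$ be the $k$-th smallest label among his $2\ell-1\ge k$ competitors for good $j$, and let $T=\min_jT_j$. Define
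\[
\omega=\frac{\one[T_1=T]}{|\{j:T_j=T\}|},\qquad
\beta(\lambda)=\E[\omega\mid T_1=\lambda],\qquad
X(\lambda)=\Pr[T>\lambda],\qquad u^*=X(1-\delta).
\]

\begin{lemma}\label{lem:beta}
If $q=1$, then $\beta\equiv1$. If $q\ge2$, then $\beta$ is given by a polynomial that is strictly decreasing on $[0,1]$. In both cases $0<\beta\le1$ on $[0,1-\delta]$.
\end{lemma}

\begin{proof}
Only $q\ge2$ needs proof. Sort the competitors for good $1$ by label. Let $S$ be the number of mates among the first $k-1$, and let $\chi$ indicate that the $k$-th is a mate. The pair $(S,\chi)$ depends only on the relative order of the labels, so it is independent of $T_1$. Given $T_1=\lambda$, the numbers $Z_2,\dots,Z_q$ of labels below $\lambda$ in the other crossing groups are independent $\Bin(\ell,\lambda)$ variables, independent of $(S,\chi)$. Almost surely,
\[
\omega=\frac{\one[S+Z_j\le k-1\text{ for all }j\ge2]}{1+\chi\cdot|\{j\ge2:S+Z_j=k-1\}|}.
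\]
This is nonincreasing in each $Z_j$, so its expectation is a nonincreasing polynomial in $\lambda\in[0,1]$.

The event $\chi=0$ has positive probability and implies $S\ge k-\ell$. On it, $\omega=1$ if all $Z_j=0$, and $\omega=0$ if all $Z_j=\ell$. Thus $\beta(0)>\beta(1)\ge0$. A nonconstant monotone polynomial is strictly monotone.
\end{proof}

The $k$-th highest bid that the incumbent faces on good $j$ is $\sigma_j=\beta(T_j)\one[T_j\le1-\delta]$. His \emph{grid payoff} is the probability that he wins a unit of every good on his line, minus his expected payment for grid goods.

\begin{lemma}\label{lem:incumbent}
No bids give an incumbent a grid payoff above $u^*$, and the prescribed bids give exactly $u^*$ for every $\lambda\in[0,1-\delta]$. Moreover, $q\,\E[\sigma_1]=1-u^*$.
\end{lemma}

\begin{proof}
By the definition of $\beta$ and the symmetry of the goods, for $\lambda\in[0,1-\delta]$,
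\begin{equation}\label{eq:pay}
q\,\E\big[\sigma_1\one[T_1>\lambda]\big]
=q\,\E\big[\omega\one[\lambda<T_1\le1-\delta]\big]
=\Pr[\lambda<T\le1-\delta]=X(\lambda)-u^*.
\end{equation}
Taking $\lambda=0$ gives the last claim. If $q=1$, then by (A1) the grid payoff is at most $\E[1-\sigma_1]=u^*$, and a single bid of $1$ attains this.

Let $q\ge2$, and let $b_j$ be his highest bid for good $j$. By Lemma~\ref{lem:beta}, the event $\{\sigma_j\le b_j\}$ agrees almost surely with $\{T_j>\lambda_j\}$ for some $\lambda_j\in[0,1-\delta]$. He can win good $j$ only on this event. Since $\sigma_j$ has no positive atom, (A1) and (A2) show that on this event he almost surely pays at least $\sigma_j$.

Given the labels of the mates, the $T_j$ are independent with a common survival function $\phi$. By the inequality of arithmetic and geometric means,
\[
\Pr[T_j>\lambda_j\text{ for all }j]=\E\prod_j\phi(\lambda_j)\le\frac1q\sum_j\E[\phi(\lambda_j)^q]=\frac1q\sum_jX(\lambda_j).
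\]
By \eqref{eq:pay}, his expected payment is at least $\frac1q\sum_jX(\lambda_j)-u^*$. So his grid payoff is at most $u^*$. Every step is an equality when he places the single bid $\beta(\lambda)$ on each good of his line.
\end{proof}

\subsection{Price Impact on the Grid}

Let $p$ be the price of a grid good. In this appendix, $\pi$ denotes its $(k-w+1)$-th highest bid. Their distributions are the same for all grid goods. Put
\[
\gamma=\min\{q\,\E[\pi],\,2\}.
\]
We need the following converse to the Chernoff bound.

\begin{lemma}[Klein and Young~\cite{KY}]\label{lem:ky}
Let $Z\sim\Bin(\ell,\alpha)$ with $0<\alpha\le1/2$, and let $\mu=\ell\alpha$. If $\sqrt{3\mu}\le t\le\mu/2$, then $\Pr[Z\le\mu-t]$ and $\Pr[Z\ge\mu+t]$ are both at least $\exp(-9t^2/\mu)$.
\end{lemma}

\begin{lemma}\label{lem:prices}
We have $q\,\E[p]\le1$ and $q\,\E[p]\le(1-\xi/2)\gamma$. Also $\gamma\ge c_0$ for an absolute constant $c_0>0$.
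\end{lemma}

\begin{proof}
On good $1$ of a fixed incumbent, $p\le\sigma_1\le\pi$. Lemma~\ref{lem:incumbent} therefore gives $q\,\E[p]\le1-u^*\le\gamma$, and in particular $q\,\E[p]\le1$.

The number $N$ of bids above a level $t\ge0$ is $\Bin(2\ell,\lambda)$ for some $\lambda\le1-\delta$. If $\lambda>0$ and $k-w\le i\le2\ell$, then by \eqref{eq:ell},
\[
\frac{\Pr[N=i+1]}{\Pr[N=i]}=\frac{(2\ell-i)\lambda}{(i+1)(1-\lambda)}
\le\frac{(2\ell-k+w)(1-\delta)}{(k-w)\delta}
\le\frac{(k-w)\delta-\Delta}{(k-w)\delta}\le1-\frac\Delta D.
\]
Hence $\Pr[N\ge k+1]\le(1-\Delta/D)^w\Pr[N\ge k-w+1]$, which also holds when $\lambda=0$. The factor is at most $e^{-\xi}\le1-\xi/2$. Integrating over $t$ gives $\E[p]\le(1-\xi/2)\E[\pi]$. Since also $q\,\E[p]\le1\le2(1-\xi/2)$, the second claim follows.

It remains to bound $1-u^*$ from below. Let $N_0$ count the present mates and $N_j$ the present members of crossing group $j$. These are independent, and
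\[
1-u^*=\Pr\Big[N_0+\max_{1\le j\le q}N_j\ge k\Big].
\]
The variance of $N_0$ is at most $D/2\le\Delta^2/2$. By Chebyshev's inequality, $N_0\ge\ell(1-\delta)-1-\Delta$ with probability at least $1/2$. By \eqref{eq:ell} and $w+3\le\Delta$, it then suffices that some $N_j$ is at least $\ell(1-\delta)+3\Delta$.

Apply Lemma~\ref{lem:ky} with $t=3\Delta$, to $\ell-N_j$ if $\delta\le1/2$ and to $N_j$ otherwise. Here $\mu=\ell\min\{\delta,1-\delta\}\in[D/4,D]$ and $3\sqrt D\le t\le D/8$, so its hypotheses hold. Each $N_j$ is thus large enough with probability at least $\exp(-324\zeta(q)^2)=e^{-324}/q$. It follows that $1-u^*\ge c_0:=\frac12(1-\exp(-e^{-324}))$.
\end{proof}

Now consider an additional bidder who is assigned to a pillar. His \emph{grid payoff} is $3w$ times the probability that he wins at least $w$ units of every good on the pillar, minus his expected payment for grid goods.

\begin{lemma}\label{lem:large}
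Against the incumbents' bids, this grid payoff is at most $3w-w\gamma$.
\end{lemma}

\begin{proof}
Fix his bids. For the $j$-th good of the pillar, let $b_j$ be his $w$-th bid and let $\pi_j$ be the $(k-w+1)$-th highest competing bid. If $q=1$, let $E_1$ be the event that he wins at least $w$ units. If $q\ge2$, let $E_j=\{\pi_j\le b_j\}$; in this case $\pi_j$ has no positive atom. By (A1) and (A2), he wins $w$ units of good $j$ only on $E_j$, and on $E_j$ he almost surely pays at least $w\pi_j$. The events $E_j$ are independent, because no incumbent bids on two goods of a pillar.

Let $\Gamma=\sum_j(1-\Pr[E_j])$. Since $\pi_j\le1$ and payments are nonnegative, his grid payoff is at most
\[
3we^{-\Gamma}-w\,(q\,\E[\pi]-\Gamma)^+.
\]
By concavity and $3(1-e^{-2})>2$, we have $3(1-e^{-\Gamma})\ge\min\{\Gamma,2\}$. The claim follows from $\min\{\Gamma,2\}+(q\,\E[\pi]-\Gamma)^+\ge\gamma$.
\end{proof}

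\subsection{Proof of Proposition~\ref{prop:cube}}

Let $h=\lceil2k/(w(1-\delta))\rceil$. Add a good $0$ with $k_0=q^2(2\ell+wh)\ge k$ units. We will take $\epsilon>0$ small and then $M$ large. There are three kinds of bidders.
\begin{itemize}
\item Each incumbent has valuation
\[
v(x)=\one[x_0\ge1]\cdot\big(3-u^*+\epsilon+\one[x_j\ge1\text{ for all $j$ on his line}]\big).
\]
\item Each pillar has $h$ \emph{large bidders}. With $W=6w-w\gamma+\epsilon>3w$, their valuation is
\[
v(x)=\max\big\{W\cdot\one[x_0\ge w],\ 3w\cdot\one[x_j\ge w\text{ for all $j$ on the pillar}]\big\}.
\]
\item There are $M$ \emph{price setters}, with $v(x)=3\cdot\one[x_0\ge1]$.
\end{itemize}

\paragraph{Equilibrium.}
Each incumbent bids on the grid as above, and bids $4$ for one unit of good $0$. Each large bidder bids $4$ for $w$ units of good $0$. Each price setter bids $3$ for one unit of good $0$. All other bids are zero.

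There are at most $k_0$ bids of $4$, so they all win and $p_0\le3$. As $M\to\infty$, we have $p_0=3$ with probability $1-o(1)$. When present, an incumbent therefore has expected utility between $\epsilon$ and $\epsilon+o(1)$, by Lemma~\ref{lem:incumbent}. A large bidder has expected utility between $W-3w$ and $W-3w+o(1)$.

\paragraph{Equilibrium verification.}
A price setter has unit demand for one good and bids his value, which is optimal by (A1) and (A2).

For the other bidders, note first that a bid of at most $3$ for good $0$ wins with probability $o(1)$, uniformly over deviations. Indeed, if $M'$ price setters are present, the random order lets it win with probability at most $k_0/(M'+1)$.

Consider a deviation by an incumbent. If his highest bid for good $0$ is at most $3$, his utility is at most $o(1)$, which is below $\epsilon$ for large $M$. If it exceeds $3$, he wins a unit of good $0$ for sure, and by (A1) he pays at least as much for good $0$ as before. His grid payoff cannot increase, by Lemma~\ref{lem:incumbent}.

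Consider a deviation by a large bidder. If his $w$-th bid for good $0$ exceeds $3$, he wins at least $w$ units of it and pays at least as much as before, while his value remains $W$. Otherwise, by Lemma~\ref{lem:large}, his utility is at most $3w-w\gamma+o(1)$. For large $M$ this is below $W-3w=3w-w\gamma+\epsilon$.

Thus for every $\epsilon>0$ the profile is an exact equilibrium once $M$ is large enough.

\paragraph{Sub-optimality.}
From now on, $o(1)$ denotes a term that vanishes as $M\to\infty$ and then $\epsilon\to0$. Let $A\sim\Bin(h,1-\delta)$ be the number of present large bidders of a pillar. Welfare is revenue plus utility, and the price setters' total utility is at most $3k_0\Pr[p_0<3]=o(1)$. Hence
\begin{equation}\label{eq:sw}
SW=3k_0+q^3k\,\E[p]+q^2\,\E[A]\,(3w-w\gamma)+o(1).
\end{equation}

Compare this with the following allocation. Give each pillar to $J=\min\{A,\lfloor k/w\rfloor\}$ of its present large bidders, with $w$ units of every good for each. Give every other present large bidder $w$ units of good $0$, and give the rest of good $0$ to price setters. This shows that
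\[
\opt\ge3k_0+q^2\,\E\big[3wJ+(A-J)(3w-w\gamma)\big]-o(1).
\]
Since $\E[A]\ge2k/w$, Chebyshev's inequality gives $\Pr[A<k/w]\le4/\E[A]\le2w/k$. So $w\,\E[J]\ge(k-w)(1-2w/k)\ge k-3w$. By Lemma~\ref{lem:prices} and $k\xi=w\Delta/\delta\ge24w$,
\begin{align*}
\opt-SW&\ge q^2\big(\gamma w\,\E[J]-kq\,\E[p]\big)-o(1)\\
&\ge q^2\gamma\left(\frac{k\xi}{2}-3w\right)-o(1)\ \ge\ \frac{c_0\,q^2k\xi}{4}-o(1).
\end{align*}

Finally, $2\ell\le k/(1-\delta)$, $wh\le3k/(1-\delta)$ and $q\,\E[p]\le1$, so \eqref{eq:sw} gives $SW\le22q^2k/(1-\delta)+o(1)$. Therefore
\[
\frac{\opt}{SW}\ge1+\frac{c_0(1-\delta)\xi}{88}-o(1).
\]
For small $\epsilon$ and large $M$, the loss is at least $c_0(1-\delta)\xi/100$. This proves Proposition~\ref{prop:cube} with $c_1=c_0/100$. \qed

\end{document}
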